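# Bounded curvature of Kähler cone metrics: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a smooth divisor in a compact Kähler manifold, and let $1/2<\beta<1$. We prove that a Kähler class contains a metric with cone angle $2\pi\beta$ along $D$ and bounded curvature if and only if it contains a smooth Kähler metric for which $D$ is totally geodesic. No asymptotic expansion is assumed, and boundedness can be weakened to a sharp $L^p$ condition. We also characterize bounded curvature for Kähler–Einstein cone metrics. Donaldson's proposed splitting criterion is correct when $H^1(D,N^*)=0$, but is not sufficient in general.

## 1. Introduction

Throughout, $X$ is a compact Kähler manifold of dimension $n\ge2$, and $D=\{s=0\}$ is a smooth divisor with normal bundle $N$. Fix a smooth Hermitian metric on $\mathcal O(D)$, and let
$$\tfrac12<\beta<1,\qquad 0<\alpha<\tfrac1\beta-1,\qquad p_\beta=\frac{2\beta}{2\beta-1}.$$
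We use charts $(z,w^1,\dots,w^{n-1})$ in which $D=\{z=0\}$. A *cone metric* is a $C^2$ Kähler metric on $X\setminus D$ that is uniformly equivalent to $|z|^{2\beta-2}|dz|^2+|dw|^2$ near each point of $D$. We regard it as a closed positive current on $X$ with no mass on $D$.

A cone metric is *regular* if its local potentials and local Ricci potentials lie in Donaldson's space $\mathcal C^{2,\alpha,\beta}$, recalled in §4. Kähler–Einstein cone metrics are regular [JMR, GP, CW].

### Previous results

For $\beta\le1/2$, the standard reference metric has bounded curvature, so there is no obstruction [Br, JMR]. For $\beta>1/2$ the situation was as follows.

* Arezzo, Della Vedova and La Nave [ADL, Theorem 1.1] assume that $D$ has a holomorphic tubular neighbourhood. They state that (1) every Kähler class contains a cone metric with Hölder curvature, (2) every regular cone metric has Hölder curvature, and (3) so does every Kähler–Einstein cone metric. They record Donaldson's proposal that the optimal condition for existence is the holomorphic splitting of
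$$0\to TD\to TX|_D\to N\to0.\tag{1.1}$$
* De Borbon [dB2] recently proved that bounded curvature forces (1.1) to split, for *admissible* metrics. These have potentials with a prescribed expansion along $D$, with smooth coefficients and conormal estimates of all orders. The converse is not treated there.
* Every Kähler class contains a cone metric of bounded Ricci curvature [dB1]. Polyhomogeneous cone metrics of bounded Ricci curvature satisfy $|\mathrm{Rm}|=O(|s|^{1-2\beta})$ [SW, Theorem 4.6].

### New results

A holomorphic splitting $\sigma:N\to TX|_D$ of (1.1) defines a linear map
$$o_\sigma:\ H^1(X,\Omega^1_X)\longrightarrow H^1(D,\Omega^1_X|_D)\xrightarrow{\ \sigma^*\ }H^1(D,N^*).$$
Our weakest curvature hypothesis is
$$\lim_{t\to0}\int_{\{t<|s|<2t\}}|\mathrm{Rm}(\omega)|^{p_\beta}\,\omega^n=0.\tag{$*$}$$
It holds if $\mathrm{Rm}\in L^{p_\beta}$, and also if $|\mathrm{Rm}|=o(|s|^{1-2\beta})$.

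**Theorem A.** *For a Kähler class $\kappa$, the following are equivalent.*

1. *$\kappa$ contains a cone metric satisfying $(*)$.*
2. *$\kappa$ contains a cone metric with bounded curvature.*
3. *$\kappa$ contains a regular cone metric with $\alpha$-Hölder curvature.*
4. *$\kappa$ contains a smooth Kähler metric for which $D$ is totally geodesic.*
5. *There is a holomorphic splitting $\sigma$ of (1.1) with $o_\sigma(\kappa)=0$.*

*Moreover, every Kähler class contains a regular cone metric with $|\mathrm{Rm}|=O(|s|^{1-2\beta})$, and hence with $\mathrm{Rm}\in L^p$ for all $p<p_\beta$.*

In particular, existence does not depend on $\beta\in(1/2,1)$, and the exponent $p_\beta$ is sharp.

**Corollary.** *Suppose $H^1(D,N^*)=0$. Then a cone metric of bounded curvature exists if and only if (1.1) splits. In that case every Kähler class contains one with Hölder curvature.*

The hypothesis holds if $n\ge3$ and $N$ is ample, by Kodaira vanishing. It also holds for a curve of genus $g$ in a surface with $D^2<2-2g$.

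The next theorem concerns an individual metric. In §2 we show that every cone metric $\omega$ has a boundary value $\theta_\omega$, a $(0,1)$-current on $D$ with values in $\Omega^1_X|_D$. We say that $\omega$ **splits along $D$** if $\sigma^*\theta_\omega=0$ for some holomorphic splitting $\sigma$. For admissible metrics, this is the vanishing of the second fundamental form studied in [dB2].

**Theorem B.**

*(a) Every cone metric satisfying $(*)$ splits along $D$.*

*(b) Every regular cone metric satisfies $|\mathrm{Rm}|=O(|s|^{1-2\beta})$. If it splits along $D$, its curvature is $\alpha$-Hölder.*

*Thus, for regular cone metrics, including all Kähler–Einstein ones, condition $(*)$, bounded curvature, Hölder curvature and splitting along $D$ are equivalent.*

Part (a) removes admissibility from de Borbon's theorem and weakens its curvature hypothesis. Part (b) supplies the converse.

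**Theorem C.** *Suppose $K_X$ is ample. For $\beta$ near $1$, let $\omega_\beta$ be the cone metric with $\mathrm{Ric}\,\omega_\beta=-\omega_\beta$ off $D$. If $\omega_\beta$ satisfies $(*)$ for a sequence $\beta\to1$, then $D$ is totally geodesic for the smooth Kähler–Einstein metric of $X$.*

**Theorem D.**

*(a) For the graph of $x\mapsto x^2$ in $\mathbb P^1\times\mathbb P^1$, the sequence (1.1) splits, but no cone metric satisfies $(*)$.*

*(b) Let $D=\{x_0\}\times C\subset C\times C$, where $C$ has genus at least $2$. Some Kähler classes contain a cone metric of bounded curvature, and others do not.*

*(c) For every $(X,D)$, every Kähler class contains a regular cone metric with unbounded curvature.*

*(d) There are a surface $X$ with $K_X$ ample and a smooth curve $D$ with a holomorphic product neighbourhood such that $\omega_\beta$ has unbounded curvature for all $\beta$ close to $1$.*

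Part (a) disproves the sufficiency of Donaldson's condition. Parts (b), (c) and (d) show that assertions (1), (2) and (3) of [ADL], respectively, fail as stated when $\beta>1/2$. Theorems A and B are their sharp replacements, and they need no tubular neighbourhood. We identify the faulty steps at the end of §7.

## 2. Boundary values

Indices $a,b,c,d$ run over $0,\dots,n-1$, with $\partial_0=\partial_z$. Indices $j,k,l$ are tangential and run over $1,\dots,n-1$. We work on a product of a disc and a ball $B$, and shrink it when needed. Write $\omega=i\partial\bar\partial\Phi$ and $g_{a\bar b}=\Phi_{a\bar b}$, and let $\Gamma^c_{ab}$ be the Christoffel symbols.

**Lemma 2.1.** *Local potentials of a cone metric are $C^1$ in $(z,w)$ across $D$.*

*Proof.* For large $C$, both $\Phi$ and $C(|z|^{2\beta}+|w|^2)-\Phi$ have plurisubharmonic representatives. These are upper semicontinuous with continuous sum, so $\Phi$ is continuous.

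On each punctured disc $\{w=\text{const}\}$ we have $0\le\Phi_{z\bar z}\le C|z|^{2\beta-2}$. There is no mass at the origin, since $\Phi$ is bounded. As $\beta>1/2$, the bound lies in $L^q$ for some $q>2$. So the restrictions of $\Phi$ to these discs are uniformly bounded in $C^{1,\gamma}$ for some $\gamma>0$.

The same holds on the slices $\{z=\text{const}\}$, where the Laplacian of $\Phi$ is bounded; the slice $z=0$ follows by continuity. Both families of restrictions are continuous in $C^0$, hence in $C^1$ by interpolation. ∎

In particular, the class of a cone metric is a Kähler class, by Richberg's regularization.

For a cone metric, or a smooth closed real $(1,1)$-form, regard $\partial\Phi|_D$ as a continuous section of $\Omega^1_X|_D$ and define
$$\theta_\omega=\bar\partial(\partial\Phi|_D),\qquad \theta_{a\bar k}=\partial_{\bar k}\big(\Phi_a(0,\cdot)\big).$$
This does not depend on the potential. If $\omega'=\omega+i\partial\bar\partial\varphi$, then
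$$\theta_{\omega'}=\theta_\omega+\bar\partial(\partial\varphi|_D).\tag{2.1}$$
Comparing with a smooth representative of $[\omega]$, we obtain
$$[\sigma^*\theta_\omega]=o_\sigma([\omega]),\tag{2.2}$$
up to a fixed nonzero factor that depends only on conventions.

By Lemma 2.1, $g_{a\bar k}(z,\cdot)\to\theta_{a\bar k}$ in distributions as $z\to0$. The tangential block converges weak-$*$ in $L^\infty$, so $(\theta_{j\bar k})$ is bounded and uniformly positive. Locally a splitting has the form $\sigma[\partial_z]=\partial_z-v_0^j\partial_j$, and $\sigma^*\theta_\omega=0$ reads
$$\theta_{0\bar k}=v_0^j\,\theta_{j\bar k}.\tag{2.3}$$
This equation has at most one solution $v_0$. Local solutions therefore glue, and $\omega$ splits along $D$ exactly when (2.3) has a holomorphic solution in each chart.

Off $D$, define $v$ by $g_{0\bar k}=v^jg_{j\bar k}$. Then $V=\partial_z-v^j\partial_j$ is the usual horizontal lift, orthogonal to the slices, and $|V|^2=1/g^{0\bar0}$. Put
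$$F_{jk}=\Gamma^0_{jk}.$$
Applying $\partial_{\bar l}$ to $V^ag_{a\bar k}=0$ gives
$$g_{j\bar k}\,\partial_{\bar l}v^j=|V|^2\,\overline{F_{kl}}.\tag{2.4}$$
For a smooth Kähler metric, (2.4) also holds on $D$, where $F$ is the second fundamental form. Hence **a smooth Kähler metric splits along $D$ if and only if $D$ is totally geodesic.**

**Lemma 2.2.** *Let $\omega$ be a cone metric such that $\bar\partial_wv(z,\cdot)$ is bounded in $L^2(B)$ as $z\to0$. Then $v(z,\cdot)$ converges weakly in $W^{1,2}_{\rm loc}(B)$ to a solution $v_0$ of (2.3).*

*Proof.* Let $\chi$ be a cutoff function on $B$. The function $\Phi_z$ is bounded, and $\partial_{\bar k}\Phi_z=v^jg_{j\bar k}$. With Euclidean norms on a slice,
$$c\|\chi v\|_2^2\le\int\chi^2\,\overline{v^k}\,\partial_{\bar k}\Phi_z=-\int\Phi_z\,\overline{\partial_k(\chi^2v^k)}\le C\|\nabla(\chi^2v)\|_2 .$$
For compactly supported functions, $\|\nabla u\|_2$ is a constant multiple of $\|\bar\partial u\|_2$. Therefore
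$$\|\nabla(\chi^2v)\|_2\le C\big(\|\bar\partial_wv\|_2+\|\chi v\|_2\big).$$
These two inequalities bound $v(z,\cdot)$ in $W^{1,2}_{\rm loc}$. Any sequence $z\to0$ thus has a subsequence along which $v$ converges strongly in $L^2_{\rm loc}$. Since $g_{j\bar k}$ converges weak-$*$, the limit solves (2.3). Uniqueness gives convergence of the whole family. ∎

We also need a one-variable lemma.

**Lemma 2.3.** *Let $u$ be a $C^1$, square-integrable map from a punctured disc to a Hilbert space. Let $q>2$ and $0<\gamma<1$, and suppose that*
$$m(t)=t^{1-\gamma}\Big(t^{-2}\int_{t<|z|<2t}\|\partial_{\bar z}u\|^q\,dA\Big)^{1/q}$$
*is bounded. Then $u$ has a limit $u(0)$, and near the origin*
$$\|u(z)-u(0)\|\le C\big(\|u\|_{L^2}+\sup m\big)|z|^\gamma .$$
*If $m(t)\to0$ as $t\to0$, then $\|u(z)-u(0)\|=o(|z|^\gamma)$. The same holds with $\partial_z$ in place of $\partial_{\bar z}$.*

*Proof.* Consider
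$$T(z)=\frac1\pi\int\Big(\frac1{z-\zeta}+\frac1\zeta\Big)\,\partial_{\bar\zeta}u\;dA(\zeta).$$
The annulus $t<|\zeta|<2t$ contributes at most $Cm(t)\,t^\gamma\min(1,|z|/t)$. Indeed, the kernel is $O(1/t)$ for $t\le|z|/4$ and $O(|z|/t^2)$ for $t\ge2|z|$. For the remaining $t$, use Hölder's inequality and $q>2$.

Summing over dyadic $t$ gives $\|T(z)\|\le C|z|^\gamma\sup m$. It gives $T(z)=o(|z|^\gamma)$ if $m\to0$. Finally, $u-T$ is holomorphic and square-integrable on the punctured disc, so it extends holomorphically across the origin. ∎

## 3. Proof of Theorem B(a)

Put $\mu(z)=\big\||\mathrm{Rm}|(z,\cdot)\big\|_{L^2(B)}$ and $p=p_\beta>2$. The volume density of $\omega$ is comparable to $|z|^{2\beta-2}$, and $2\beta/p=2\beta-1$. So $(*)$ implies
$$t^{2\beta-1}\Big(t^{-2}\int_{t<|z|<2t}\mu^p\,dA\Big)^{1/p}\longrightarrow0.\tag{3.1}$$
In particular $\mu\in L^1(dA)$. Fix a ball $B'\Subset B$.

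**Step 1: the symbols $\Gamma^a_{jk}$ are square-integrable.** For fixed $j,k$,
$$\partial_k\partial_{\bar k}g_{j\bar j}=|\nabla_k\partial_j|_g^2-R(\partial_k,\partial_{\bar k},\partial_j,\partial_{\bar j}).$$
Integrate against a cutoff function on a slice, and move both derivatives onto the cutoff. The function $g_{j\bar j}$ is bounded, and $g$ dominates a multiple of the Euclidean metric. Hence
$$\|\Gamma^a_{jk}(z,\cdot)\|_{L^2(B')}^2\le C(1+\mu(z)).$$
Thus $z\mapsto\Gamma^a_{jk}(z,\cdot)$ is square-integrable with values in $L^2(B')$.

**Step 2: they have limits on $D$.** We have
$$\partial_{\bar z}\Gamma^a_{jk}=-g^{a\bar b}R(\partial_j,\partial_{\bar z},\partial_k,\partial_{\bar b}).\tag{3.2}$$
Since $|\partial_z|_g\asymp|z|^{\beta-1}$ and $|dz|_g\asymp|z|^{1-\beta}$, this gives
$$|\partial_{\bar z}F_{jk}|\le C|\mathrm{Rm}|,\qquad|\partial_{\bar z}\Gamma^l_{jk}|\le C|z|^{\beta-1}|\mathrm{Rm}|.$$
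By (3.1), Lemma 2.3 applies to $F_{jk}$ with $\gamma=2-2\beta$, and to $\Gamma^l_{jk}$ with $\gamma=1-\beta$. So $\Gamma^l_{jk}(z,\cdot)$ is bounded in $L^2(B')$, and there is $F^\circ_{jk}\in L^2(B')$ with
$$\|F_{jk}(z,\cdot)-F^\circ_{jk}\|_{L^2(B')}=o(|z|^{2-2\beta}).\tag{3.3}$$

**Step 3: $F^\circ=0$.** Consider the identity
$$\partial_j\big(|z|^{2-2\beta}g_{k\bar0}\big)=F_{jk}\,|z|^{2-2\beta}g_{0\bar0}+\Gamma^l_{jk}\,|z|^{2-2\beta}g_{l\bar0}.$$
We have $|z|^{2-2\beta}g_{l\bar0}=O(|z|^{1-\beta})$. As $z\to0$, the left side therefore tends to zero in distributions on $B'$, and the last term tends to zero in $L^2(B')$.

Along a sequence $z\to0$, the functions $|z|^{2-2\beta}g_{0\bar0}$ converge weak-$*$ to some $G\ge c>0$. Since $F_{jk}$ converges strongly, $F^\circ_{jk}G=0$. Hence $F^\circ_{jk}=0$.

**Step 4: conclusion.** By (2.4) and (3.3),
$$\|\bar\partial_wv(z,\cdot)\|_{L^2(B')}\le C|z|^{2\beta-2}\|F(z,\cdot)\|_{L^2(B')}\longrightarrow0.$$
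Lemma 2.2 now gives a holomorphic solution of (2.3). ∎

## 4. Proof of Theorem B(b)

### Hölder spaces

Let $\mathcal C^\alpha$ be the space of functions that are $\alpha$-Hölder for the model cone distance, or equivalently in the variables $(|z|^{\beta-1}z,w)$. Let $\mathcal C^\alpha_0$ be the ideal of those vanishing on $D$. It contains $|z|^t(z/|z|)^m$ for $t\ge\alpha\beta$ and $m\in\mathbb Z$. Note that $1-\beta>\alpha\beta$.

Let $\mathcal A$ be the algebra of $n\times n$ matrices with entries in $\mathcal C^\alpha$ whose $(0,j)$ and $(j,0)$ entries lie in $\mathcal C^\alpha_0$. We use the frame
$$e_0=|z|^{1-\beta}\partial_z,\qquad e_j=\partial_j,$$
and write $\operatorname{Hess}u$ for the complex Hessian in this frame. The symbol $\partial_w$ denotes any real tangential derivative.

Donaldson's space $\mathcal C^{2,\alpha,\beta}$ consists of the functions $u$ with
$$u,\ \partial_wu,\ \partial_w^2u\in\mathcal C^\alpha,\qquad e_0u,\ \bar e_0u\in\mathcal C^\alpha_0,\qquad\operatorname{Hess}u\in\mathcal A.$$
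By his Schauder theory, all these conditions follow from $u\in\mathcal C^\alpha$ and $\operatorname{Hess}u\in\mathcal A$. This is the space called $\mathcal D^{0,\alpha}_w$ in [ADL]. It is an algebra, it is stable under composition with smooth functions, and it contains $|z|^{2\beta}$ and all smooth functions.

We use the following interior Schauder estimate [Do, Theorem 1 and §4.2]; see also [GS]. If $M\in\mathcal A$ is Hermitian and uniformly positive, $P'\Subset P$, and $u\in\mathcal C^{2,\alpha,\beta}(P)$, then
$$\|u\|_{\mathcal C^{2,\alpha,\beta}(P')}\le C\big(\|\operatorname{tr}(M\operatorname{Hess}u)\|_{\mathcal C^\alpha(P)}+\|u\|_{\mathcal C^\alpha(P)}\big).\tag{4.1}$$
The constant depends on $M$ only through its Hölder norm and its lower bound.

For a cone metric, put $H=\operatorname{Hess}\Phi$ and $f=\log\det H$, so that $\mathrm{Ric}\,\omega=-i\partial\bar\partial f$ off $D$. *Regular* means that $\Phi,f\in\mathcal C^{2,\alpha,\beta}$, with ordinary $C^{2,\alpha}$ regularity away from $D$.

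From now on, $R_{a\bar bc\bar d}$ denotes the curvature components in the frame $(e_a)$. *Hölder curvature* means that these lie in $\mathcal C^\alpha$, and that they vanish on $D$ unless $0$ occurs equally often among the barred and unbarred indices. This implies $|\mathrm{Rm}|\in\mathcal C^\alpha$.

Let $\omega$ be regular. Away from $D$, Theorem B(b) is standard elliptic regularity, so we work near $D$.

### Step 1: tangential regularity

We claim that
$$H,\ H^{-1},\ \partial_wH,\ \partial_w^2H\in\mathcal A.\tag{4.2}$$
The argument is the usual one with difference quotients; compare [CW, YZ]. Let $\delta_h$ be a tangential difference quotient, and let $H_h$ be the corresponding translate of $H$. Then
$$\operatorname{tr}(M_h\operatorname{Hess}\delta_h\Phi)=\delta_hf,\qquad M_h=\int_0^1\big(tH_h+(1-t)H\big)^{-1}dt\in\mathcal A.$$
Estimate (4.1) is uniform in $h$, so $u=\partial_w\Phi\in\mathcal C^{2,\alpha,\beta}$. Thus $\partial_wH\in\mathcal A$.

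Next, $\operatorname{tr}(H^{-1}\operatorname{Hess}u)=\partial_wf$, and hence
$$\operatorname{tr}(H_h^{-1}\operatorname{Hess}\delta_hu)=\delta_h\partial_wf-\operatorname{tr}\big((\delta_hH^{-1})\operatorname{Hess}u\big).$$
The right side is bounded in $\mathcal C^\alpha$. A second application of (4.1) proves (4.2).

The frame $(e_a)$ is holomorphic along each slice. The tangential connection matrices are therefore $(\partial_kH)H^{-1}$. They lie in $\mathcal A$, together with their first tangential derivatives. Explicitly,
$$\Gamma^l_{jk},\ \Gamma^0_{0k}\in\mathcal C^\alpha,\qquad|z|^{\beta-1}F_{jk},\ |z|^{1-\beta}\Gamma^l_{0k}\in\mathcal C^\alpha_0,\tag{4.3}$$
and (4.3) remains true after one tangential derivative. Likewise, for tangential $k,l$,
$$(R_{k\bar la\bar b})_{a,b}=-\partial_k\partial_{\bar l}H+(\partial_kH)H^{-1}\partial_{\bar l}H\in\mathcal A.\tag{4.4}$$

### Step 2: reduction to $\partial_{\bar z}F$

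Up to the Kähler symmetries and conjugation, (4.4) covers all components except $R_{j\bar0k\bar0}$, $R_{j\bar00\bar0}$ and $R_{0\bar00\bar0}$. By (3.2) and the definition of Ricci curvature,
$$\begin{aligned}
H^{0\bar0}R_{j\bar0k\bar0}&=-\partial_{\bar z}F_{jk}-H^{0\bar l}R_{j\bar0k\bar l},\\
H^{0\bar0}R_{j\bar00\bar0}&=\mathrm{Ric}_{j\bar0}-H^{k\bar0}R_{j\bar0k\bar0}-H^{a\bar l}R_{j\bar0a\bar l},\\
H^{0\bar0}R_{0\bar00\bar0}&=\mathrm{Ric}_{0\bar0}-2\operatorname{Re}\big(H^{k\bar0}R_{k\bar00\bar0}\big)-H^{k\bar l}R_{0\bar0k\bar l}.
\end{aligned}$$
Here $(\mathrm{Ric}_{a\bar b})=-\operatorname{Hess}f\in\mathcal A$ and $H^{0\bar0}\ge c>0$. So it suffices to prove that $\partial_{\bar z}F=O(|z|^{1-2\beta})$, and that $\partial_{\bar z}F\in\mathcal C^\alpha_0$ when $\omega$ splits.

### Step 3: a first-order equation for $F$

The curvature has no $(2,0)$ part, so $\nabla_0\nabla_j\partial_k=\nabla_j\nabla_0\partial_k$. Take the $\partial_z$ component and substitute
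$$\Gamma^0_{00}+\Gamma^l_{0l}=\partial_z\log\det g=\frac{\beta-1}z+\partial_zf.$$
We obtain
$$\partial_z\big(|z|^{2\beta-2}F_{jk}\big)=|z|^{2\beta-2}Q_{jk},\tag{4.5}$$
where
$$Q_{jk}=\partial_j\Gamma^0_{0k}+\Gamma^0_{0j}\Gamma^0_{0k}-\Gamma^l_{jk}\Gamma^0_{0l}+\Gamma^l_{0k}F_{jl}+(\Gamma^l_{0l}-\partial_zf)F_{jk}.$$
In the terms containing $F$, the powers of $|z|$ from (4.3) cancel. Since also $e_0f\in\mathcal C^\alpha$, we get $Q_{jk}\in\mathcal C^\alpha$.

We now drop the indices $j,k$. Put $\gamma=2\beta-1+\alpha\beta\in(0,1)$. For fixed $w$, the function
$$|z|^{2\beta-2}\big(F-\beta^{-1}zQ(0,w)\big)$$
is $O(|z|^{\beta-1})$ by (4.3), so it is square-integrable. By (4.5), its $z$-derivative is $|z|^{2\beta-2}(Q-Q(0,w))=O(|z|^{\gamma-1})$. Lemma 2.3 gives a bounded function $\Pi(w)$ such that, uniformly in $w$,
$$|z|^{2\beta-2}\big(F-\beta^{-1}zQ(0,w)\big)=\Pi(w)+O(|z|^\gamma).\tag{4.6}$$

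In particular, $|z|^{2\beta-2}F\to\Pi$ uniformly. By (2.4), Lemma 2.2 applies, and the solution of (2.3) satisfies
$$\theta_{j\bar k}\,\partial_{\bar l}v_0^j=\overline{\Pi_{kl}}\,\big/\,H^{0\bar0}|_D .$$
So $\Pi=0$ if $\omega$ splits along $D$.

### Step 4: rescaling

Fix $(z_0,w_0)$ with $t=|z_0|>0$ small, and put $r=t^\beta$. Use the coordinates
$$z=z_0+tx,\qquad w=w_0+ry,\qquad|x|,|y|<\tfrac12.$$
On this box, the cone distance is comparable to $r$ times the Euclidean distance in $(x,y)$. So if $u\in\mathcal C^\alpha$, the ordinary $C^\alpha$ norm of $u-u(0,w_0)$ in $(x,y)$ is $O(r^\alpha)$.

Put $U=|z|^{2\beta-2}\big(F-\beta^{-1}zQ(0,w_0)\big)$. By (4.6) and the Hölder continuity of $Q$, we have $|U|\le\sup|\Pi|+Ct^\gamma$ on the box. Moreover,
$$\partial_xU=t|z|^{2\beta-2}\big(Q-Q(0,w_0)\big),\qquad\partial_{\bar y^l}U=r|z|^{\beta-1}\,\partial_{\bar l}\big(|z|^{\beta-1}F\big).$$
Step 1 gives $\partial_{\bar l}(|z|^{\beta-1}F)\in\mathcal C^\alpha_0$. So both right sides have ordinary $C^\alpha$ norm $O(t^{2\beta-1}r^\alpha)=O(t^\gamma)$.

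These equations form the inhomogeneous Cauchy–Riemann system in the variables $(\bar x,y)$. Its interior Schauder estimate gives, on the box of half the size,
$$\|U\|_{C^{1,\alpha}}\le C\big(\sup|\Pi|+t^\gamma\big).$$
Since $\partial_{\bar z}F=\partial_{\bar z}(|z|^{2-2\beta}U)$, it follows that
$$\|\partial_{\bar z}F\|_{C^\alpha(|x|,|y|<1/4)}\le C\big(t^{1-2\beta}\sup|\Pi|+r^\alpha\big).$$

This proves $\partial_{\bar z}F=O(|z|^{1-2\beta})$. If $\Pi=0$, it gives $|\partial_{\bar z}F|\le Cr^\alpha$, together with a uniform cone Hölder bound for pairs of points at distance at most $cr$. The pointwise bound handles all other pairs. Hence $\partial_{\bar z}F\in\mathcal C^\alpha_0$. ∎

## 5. Proof of Theorem A

Write $\rho=|s|^2$. The forms $\Theta=-i\partial\bar\partial\log\rho$ and $\tau=\rho^{-1}i\partial\rho\wedge\bar\partial\rho$ on $X\setminus D$ extend smoothly to $X$. We have $\tau\ge0$ and $\tau\wedge\tau=0$. Along $D$, $\tau$ is a positive multiple of $i\,dz\wedge d\bar z$. Also,
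$$i\partial\bar\partial\rho^\beta=\beta^2\rho^{\beta-1}\tau-\beta\rho^\beta\Theta.\tag{5.1}$$

The idea of making the smooth part of the volume form vanish along $D$ comes from [ADL]. We observe that vanishing to second order is enough, and can always be arranged.

**Proposition 5.1.** *For every smooth Kähler metric $\omega_1$, there is a regular cone metric $\omega\in[\omega_1]$ with $\theta_\omega=\theta_{\omega_1}$.*

*Proof.* Let $\Delta=\operatorname{tr}_{\omega_1}i\partial\bar\partial$. Near $D$, put $c_0=1/\Delta\rho$. Then $\Delta(c_0\rho)=1+E$, where $E$ is smooth and vanishes on $D$. Since $\partial_z\partial_{\bar z}(z|z|^2)=2z$, Taylor expansion in $z$ gives
$$\Delta(Ec_0\rho)=2E+O(|z|^2).$$
Thus $\psi=c_0(1-E/2)\rho$ satisfies $\Delta\psi=1+O(|z|^2)$.

The normal, mixed and tangential coefficients of $i\partial\bar\partial\psi$ are $O(1)$, $O(|z|)$ and $O(|z|^2)$, respectively. So $(i\partial\bar\partial\psi)^2=O(|z|^2)$. The form $\eta=\omega_1-i\partial\bar\partial\psi$ therefore satisfies
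$$G:=\eta^n/\omega_1^n=1-\Delta\psi+O(|z|^2)=O(|z|^2).$$

Scale $s$ so that $\omega_1+i\partial\bar\partial\rho^\beta$ is a cone metric, which is possible by (5.1). Let $\chi\in C_c^\infty(\mathbb R)$ equal $1$ near $0$, and put
$$\omega=\omega_1+i\partial\bar\partial\big(\rho^\beta-\chi(\rho/\delta^2)\,\psi\big).$$
The form $i\partial\bar\partial(\chi(\rho/\delta^2)\psi)$ is supported where $|z|\le C\delta$. Its normal, mixed and tangential coefficients are $O(1)$, $O(\delta)$ and $O(\delta^2)$. Its cone norm is thus $O(\delta^{2-2\beta})$, so $\omega$ is a cone metric for small $\delta$.

The potentials of $\omega$ lie in $\mathcal C^{2,\alpha,\beta}$. Since $2\beta>1$, the added function has zero differential along $D$. So $\theta_\omega=\theta_{\omega_1}$ by (2.1).

It remains to check the Ricci potential. Near $D$, (5.1) gives
$$\omega^n=(\eta-\beta\rho^\beta\Theta)^n+n\beta^2\rho^{\beta-1}\tau\wedge(\eta-\beta\rho^\beta\Theta)^{n-1}.$$
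Hence
$$\rho^{1-\beta}\frac{\omega^n}{\omega_1^n}=\rho^{1-\beta}G+\sum_{m=0}^{n-1}a_m\rho^{m\beta}\tag{5.2}$$
with smooth functions $a_m$.

Because $G=O(|z|^2)$, the term $\rho^{1-\beta}G$ is a combination, with smooth coefficients, of $|z|^{2-2\beta}z^2$, $|z|^{4-2\beta}$ and $|z|^{2-2\beta}\bar z^2$. These three functions belong to $\mathcal C^{2,\alpha,\beta}$. Indeed, their first derivatives and Hessians in the frame $(e_a)$ are homogeneous in $z$ of degrees $4-3\beta$ and $4-4\beta$, both larger than $\alpha\beta$.

So (5.2) lies in $\mathcal C^{2,\alpha,\beta}$. It is bounded below by a positive constant because $\omega$ is a cone metric. Its logarithm differs from $f$ by a smooth function, so $\omega$ is regular. ∎

*Proof of Theorem A.* The implications 3 ⇒ 2 ⇒ 1 are clear. Theorem B(a) and (2.2) give 1 ⇒ 5.

For 4 ⇒ 3, apply Proposition 5.1 to the given smooth metric. The resulting cone metric splits along $D$, so Theorem B(b) applies. The last assertion of Theorem A follows from the same two results, starting with any smooth metric in $\kappa$.

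For 5 ⇒ 4, choose a smooth Kähler metric $\omega_0\in\kappa$. By (2.2), $\sigma^*\theta_{\omega_0}=-\bar\partial\xi$ for a smooth section $\xi$ of $N^*=\mathcal O(-D)|_D$. Extend $\xi$ to a smooth section $\tilde\xi$ of $\mathcal O(-D)$, and put
$$u=2\operatorname{Re}(\tilde\xi s)+K\rho.$$
Then $u|_D=0$ and $\sigma^*(\partial u|_D)=\xi$. The form $\omega'=\omega_0+i\partial\bar\partial u$ agrees with $\omega_0$ on $TD$, and $\sigma^*\theta_{\omega'}=0$ by (2.1). For large $K$, it is positive at all points of $D$, and hence on the closure of some neighbourhood $W$ of $D$.

We make this global by gluing, as in [ADL, §4]. Choose $\epsilon>0$ with $\omega_0-\epsilon\Theta>0$. Then choose $A$ so that $q=\epsilon\log\rho+A$ exceeds $u+1$ near $\partial W$. Take a regularized maximum of $u$ and $q$ on $W$ [De, Lemma I.5.18], and extend it by $q$ outside $W$.

The result is a smooth strictly $\omega_0$-plurisubharmonic function on $X$. It equals $u$ near $D$, because $q\to-\infty$ there. The associated Kähler metric splits along $D$, so $D$ is totally geodesic for it. ∎

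## 6. Proof of Theorem C

Let $\omega_1$ be the smooth metric with $\mathrm{Ric}\,\omega_1=-\omega_1$, and put $\varepsilon=1-\beta$. For small $\varepsilon$, the class $K_X+\varepsilon D$ is ample. By [JMR, GP], the cone metric $\omega_\beta$ exists, and
$$\omega_\beta=\omega_1+\varepsilon\Theta+i\partial\bar\partial\varphi_\beta,\qquad\omega_\beta^n=e^{\varphi_\beta}\rho^{-\varepsilon}\omega_1^n,$$
with $\varphi_\beta$ continuous on $X$ and smooth off $D$.

We first show that $\varphi_\beta\to0$ in $C^1(X)$. Scale $s$ so that $\rho\le1$ and $\pm\rho^{1/2}\Theta\le\omega_1/4$. Below, $\varepsilon$ and $\delta>0$ are small, and all constants are independent of them. The terms $\pm\delta\log\rho$ force the extrema to lie off $D$.

*Uniform bounds.* At a maximum of $\varphi_\beta+\delta\log\rho$, we have $\omega_\beta\le\omega_1+(\varepsilon+\delta)\Theta$. So $\varphi_\beta\le C(\varepsilon+\delta)$ there.

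At a minimum of $\varphi_\beta-\rho^\beta-\delta\log\rho$, formula (5.1) gives $\omega_\beta\ge\frac12\omega_1+\beta^2\rho^{-\varepsilon}\tau$. At that point,
$$e^{\varphi_\beta}\ge c\,(\rho^\varepsilon+\operatorname{tr}_{\omega_1}\tau)\ge c\,(\rho+\operatorname{tr}_{\omega_1}\tau)\ge c'>0.$$
Letting $\delta\to0$, we obtain
$$-C\le\varphi_\beta\le C\varepsilon.\tag{6.1}$$

*Laplacian bound.* We use the Chern–Lu inequality, as in [JMR]. For each $\beta$, the function $u=\operatorname{tr}_{\omega_\beta}\omega_1$ is bounded, and $\Delta_{\omega_\beta}\log u\ge-1-Cu$. Also $\Delta_{\omega_\beta}\varphi_\beta\le n-u/2$. For a large fixed $A$, therefore,
$$\Delta_{\omega_\beta}\big(\log u-A\varphi_\beta+\delta\log\rho\big)\ge u-C.$$
The maximum principle and (6.1) give $u\le C$, after letting $\delta\to0$. The Monge–Ampère equation then gives $\omega_\beta\le C\rho^{-\varepsilon}\omega_1$.

*Convergence.* For small $\varepsilon$, the functions $\Delta_{\omega_1}\varphi_\beta$ are thus bounded in $L^{2n+1}$. So the family $\varphi_\beta$ is precompact in $C^1$. Since the potentials are bounded,
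$$\int e^{\varphi_\beta}\rho^{-\varepsilon}\omega_1^n=\int(\omega_1+\varepsilon\Theta)^n.$$
Any limit $\varphi$ as $\beta\to1$ therefore satisfies $\varphi\le0$ and $\int e^\varphi\omega_1^n=\int\omega_1^n$. Hence $\varphi=0$. By (2.1), $\theta_{\omega_\beta}\to\theta_{\omega_1}$ as currents on $D$.

*Limit of the splittings.* Along the given sequence, Theorem B(a) provides holomorphic splittings $\sigma_\beta$ with $\sigma_\beta^*\theta_{\omega_\beta}=0$. They lie in the finite-dimensional space $H^0(D,\operatorname{Hom}(N,TX|_D))$.

Suppose they were unbounded. A subsequence of $\sigma_\beta/\|\sigma_\beta\|$ would then converge smoothly to a nonzero map $\nu:N\to TD$ with $\nu^*\theta_{\omega_1}=0$. This contradicts the positivity of $\omega_1$ on $TD$.

So a subsequence converges to a holomorphic splitting $\sigma$ with $\sigma^*\theta_{\omega_1}=0$. Hence $D$ is totally geodesic for $\omega_1$. ∎

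## 7. Proof of Theorem D

We write $p_1,p_2$ for the projections of a product.

**(a)** Graphs are standard examples of splitting submanifolds; see [MN]. More generally than stated, let $D\subset C\times\mathbb P^1$ be the graph of a nonconstant map $\phi:C\to\mathbb P^1$ that has a critical point, where $C$ is a compact Riemann surface.

The tangent spaces of the second factor give a splitting $\sigma$ and identify $N$ with $\phi^*T\mathbb P^1$. By Riemann–Hurwitz, $\operatorname{Hom}(N,TD)$ has negative degree. So $\sigma$ is the only holomorphic splitting.

Every Kähler class contains a form $\omega=a\,p_1^*\omega_C+b\,p_2^*\omega_{FS}$ with $a,b>0$. The first summand contributes nothing to $\sigma^*\theta_\omega$. The Serre pairing of $\sigma^*\theta_\omega$ with $d\phi\in H^0(D,K_D\otimes N)$ is a nonzero constant times
$$b\int_C\phi^*\omega_{FS}\ne0.$$
So $o_\sigma(\kappa)\neq0$ for every Kähler class $\kappa$. Theorem A finishes the proof.

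**(b)** Here $N$ is trivial and $H^0(C,TC)=0$, so the product splitting $\sigma$ is the only one. The classes of product metrics satisfy condition 4 of Theorem A.

Choose a holomorphic $1$-form $\xi$ on $C$ with $\xi(x_0)\neq0$. For small real $t\ne0$, the form
$$\omega_t=p_1^*\omega_C+p_2^*\omega_C+t\,i\big(p_1^*\xi\wedge p_2^*\bar\xi+p_2^*\xi\wedge p_1^*\bar\xi\big)$$
is Kähler. The form $\sigma^*\theta_{\omega_t}$ is a nonzero constant multiple of $\bar\xi$, so its class in $H^1(C,\mathcal O)$ is nonzero. By Theorem A, $[\omega_t]$ contains no cone metric of bounded curvature.

**(c)** By Proposition 5.1 and Theorem B(a), it suffices to find a smooth metric in $\kappa$ that does not split along $D$.

Take any smooth Kähler metric $\omega_0\in\kappa$, and suppose that it splits. Let $\chi$ be a smooth function with compact support in a chart and with $\chi|_D\not\equiv0$. Add $\epsilon\,i\partial\bar\partial\big(2\operatorname{Re}(z\chi)\big)$ to $\omega_0$, for small $\epsilon>0$.

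This leaves $\theta_{j\bar k}$ unchanged and adds $\epsilon\,\partial_{\bar k}\chi$ to $\theta_{0\bar k}$. The solution of (2.3) changes by a nonzero compactly supported vector field, so it is no longer holomorphic.

**(d)** Let $C$ be the smooth compact curve $y^3=P(x)$, where $P$ has degree $9$ and simple roots. The group $\mu_3$ acts by multiplication on $y$. Its fixed divisor $S$ consists of $9$ points, at each of which $y$ is a local coordinate. Riemann–Hurwitz gives $\deg K_C=12$, so $K_C-S$ is ample.

Let $Z$ be the blow-up of $C\times C$ at the points of $S\times S$, with total exceptional divisor $E$. The diagonal action of $\mu_3$ lifts to $Z$. It fixes $E$ pointwise and is free elsewhere. So $X=Z/\mu_3$ is smooth, and the quotient map $q$ satisfies
$$q^*K_X=K_Z-2E=M+\big(p_1^*(K_C-S)+p_2^*(K_C-S)\big),\qquad M=p_1^*S+p_2^*S-E.$$

*$K_X$ is ample.* The strict transforms $S_i=p_i^*S-E$, for $i=1,2$, are disjoint, and
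$$M=S_1+p_2^*S=S_2+p_1^*S.$$
No curve lies in both $S_1$ and $S_2$, so $M$ is nef. It has degree $1$ on each exceptional curve. The other summand of $q^*K_X$ is the pullback of an ample divisor on $C\times C$. By the Nakai–Moishezon criterion, $q^*K_X$ is ample, and hence so is $K_X$.

*Choice of $D$.* The first projection induces a map $\pi:X\to C/\mu_3=\mathbb P^1$. Away from the $9$ branch points, $\pi$ is a holomorphic fibre bundle with fibre $C$. Those fibres therefore have holomorphic product neighbourhoods.

Near an exceptional curve, $X$ has a chart with coordinates $t=y_1/y_2$ and $u=y_2^3$. In the local coordinate $y_1^3$ on the base, $\pi=ut^3$.

Suppose that the fibres $\pi^{-1}(c_m)$ were totally geodesic for the smooth Kähler–Einstein metric $\omega_1$, for some nonzero $c_m\to0$. Dilate the chart by a fourth root of $1/c_m$, and rescale the metric accordingly. The fibres all become the curve $\{ut^3=1\}$, while the metrics converge smoothly on compact sets to a metric with constant coefficients. That curve would then be totally geodesic for the limit metric. This is impossible, since it is not an affine line.

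So $D=\pi^{-1}(c)$ is not totally geodesic for $\omega_1$ when $c\neq0$ is small. By Theorem C, $\omega_\beta$ violates $(*)$ for all $\beta$ close to $1$. In particular, its curvature is unbounded. ∎

**Remark on [ADL].** Two steps in the arXiv version account for (b)–(d).

First, the construction of the background metric takes the pullback $H^{1,1}(D)\to H^{1,1}(N)$ to the total space of $N$ to be an isomorphism. This fails for Dolbeault cohomology, as the form $dz\wedge\bar\xi$ on $\mathbb C\times C$ shows.

Second, the curvature estimate differentiates the Monge–Ampère equation with respect to $z^\beta$, and applies the conic Schauder theory to the derivative of the potential. That derivative is multivalued around $D$, so the theory does not apply to it. In §4 we apply that theory only to tangential derivatives, and control the remaining curvature component through (4.5).

## References

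[ADL] C. Arezzo, A. Della Vedova, G. La Nave, *On the curvature of conic Kähler–Einstein metrics*, J. Geom. Anal. 28 (2018); arXiv:1608.06890.

[Br] S. Brendle, *Ricci flat Kähler metrics with edge singularities*, Int. Math. Res. Not. (2013).

[CW] X. Chen, Y. Wang, *On the regularity problem of complex Monge–Ampère equations with conical singularities*, Ann. Inst. Fourier 67 (2017), 969–1003.

[dB1] M. de Borbon, *Kähler metrics with cone singularities along a divisor of bounded Ricci curvature*, arXiv:1612.01866.

[dB2] M. de Borbon, *Curvature growth and holomorphic splitting for Kähler metrics with cone singularities*, arXiv:2609.07494.

[De] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book.

[Do] S. K. Donaldson, *Kähler metrics with cone singularities along a divisor*, in *Essays in Mathematics and its Applications*, Springer, 2012; arXiv:1102.1196.

[GP] H. Guenancia, M. Păun, *Conic singularities metrics with prescribed Ricci curvature: general cone angles along normal crossing divisors*, arXiv:1307.6375.

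[GS] B. Guo, J. Song, *Schauder estimates for equations with cone metrics, I and II*, arXiv:1612.00075 and arXiv:1809.03116.

[JMR] T. Jeffres, R. Mazzeo, Y. A. Rubinstein, *Kähler–Einstein metrics with edge singularities*, Ann. of Math. 183 (2016), 95–176.

[MN] N. Mok, S.-C. Ng, *On compact splitting complex submanifolds of quotients of bounded symmetric domains*, arXiv:1702.07563.

[SW] J. Song, X. Wang, *The greatest Ricci lower bound, conical Einstein metrics and Chern number inequality*, Geom. Topol. 20 (2016).

[YZ] H. Yin, K. Zheng, *Expansion formula for complex Monge–Ampère equation along cone singularities*, arXiv:1609.03111.
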